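# The Complexity of Cosmological Wavefunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical form of the cosmological polytope of a graph determines the contribution of that graph to the wavefunction of a scalar field in a power-law cosmology. Ehrhart theory shows that unimodular triangulations of the polytope have exponential size, but it leaves open how hard the wavefunction is to compute. We classify the complexity of approximating it for all conformally coupled polynomial theories with convergent time integrals, apart from one range of purely cubic theories. For the $\phi^3+\phi^4$ theory in four dimensions, the answer changes exactly when the expansion of the universe accelerates. Without acceleration there is a fully polynomial randomized approximation scheme. With acceleration, and in particular in de Sitter space, the problem is equivalent to approximately counting independent sets in bipartite graphs. The hardness persists for polynomially bounded energies that obey momentum conservation.

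## 1. Introduction

Consider a connected graph $G=(V,E)$, possibly with loops and parallel edges. Arkani-Hamed, Benincasa and Postnikov [2] attached to it the *cosmological polytope*

$$\mathcal C_G=\operatorname{conv}(\mathbf e_u+\mathbf e_v-\mathbf e_f,\ \mathbf e_u-\mathbf e_v+\mathbf e_f,\ -\mathbf e_u+\mathbf e_v+\mathbf e_f\ :\ f=uv\in E)\subset\mathbb R^{V\cup E}.$$

Its canonical form is given by a rational function $\Omega_G(x,y)$ of energies $x_v$ at the vertices and $y_f$ on the edges. This function is the contribution of the Feynman diagram $G$ to the wavefunction in flat space, before integration over loop momenta.

In a universe with scale factor $a(\eta)=(-\eta)^{-\gamma}$, the contribution $\Psi_G$ is obtained from $\Omega_G$ by fractional integration or differentiation in the $x_v$ [1, 2]. Flat space has $\gamma=0$, radiation and matter have $\gamma=-1$ and $\gamma=-2$, and de Sitter space has $\gamma=1$. The expansion accelerates precisely when $\gamma>0$.

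The cost of computing these functions has motivated much of the combinatorial work on $\mathcal C_G$. Juhnke, Solus and Venturello [15] constructed unimodular triangulations, each of which expands $\Omega_G$ as a sum. Bruckamp, Goltermann, Juhnke, Landin and Solus [5] proposed the normalized volume as an estimate of complexity and proved an exponential lower bound for it. Benjes, Ferry and Schröter [3] settled their conjectures and showed that the volume is $2^{|E|}$ times the number of forests of $G$. Other expansions are studied in [4, 8], and a notion of complexity based on differential equations in [14]. These results measure particular representations. They do not decide whether some other method computes the wavefunction efficiently.

We address that question for approximation with small relative error. Our main result is a dichotomy for conformally coupled polynomial theories (Theorem 3.1). If no coupling blows up at late times, then $\Psi_G$ can be approximated in randomized polynomial time, although every unimodular triangulation is exponentially large. If some coupling blows up, then approximating $\Psi_G$ is equivalent to #BIS, the problem of approximately counting independent sets in bipartite graphs. That problem is conjectured to have no efficient algorithm. For $\phi^3+\phi^4$ theory in four dimensions, the boundary between the two cases is the onset of acceleration (Corollary 3.2).

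One case is not covered: the purely cubic theory with exponent at least $1$, which includes $\phi^3$ alone in four-dimensional de Sitter space. We conjecture that it is tractable (Conjecture 4.5).

The algorithmic half is short. It combines the volume algorithm of Dyer, Frieze and Kannan [9] with the description of the dual of $\mathcal C_G$ by a poset, due to Forcey and Glew [11] and to Arkani-Hamed, Figueiredo, Glew and Vazão [12]. The main work is the hardness proof in Section 4. There we construct a diagram whose interaction times have two widely separated phases. The use of two-phase gadgets as Boolean variables is modeled on hardness proofs for spin systems [6, 13, 16].

## 2. Wavefunctions and approximate counting

### 2.1. Theories, diagrams and time integrals

A *theory* $\mathcal T$ is a finite nonempty set of valences $k\ge3$, each with a rational exponent $\gamma_k<3/2$. A conformally coupled scalar in $d+1$ dimensions with scale factor $(-\eta)^{-\gamma}$ is equivalent to a flat-space field whose $\phi^k$ coupling is proportional to $(-\eta)^{-\gamma_k}$, where

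$$\gamma_k=\gamma\Big(d+1-\frac{k(d-1)}2\Big);\tag{1}$$

see [1, 2]. We allow arbitrary exponents $\gamma_k<3/2$.

A *diagram* of $\mathcal T$ is a connected graph $G$ with $n$ vertices and $m\ge1$ edges, together with a valence $k(v)\in\mathcal T$ with $k(v)\ge\deg v$ at each vertex. The remaining $k(v)-\deg v$ half-edges at $v$ are its *legs*. We write $\gamma_v=\gamma_{k(v)}$.

*Energies* are numbers $y_f>0$ and $x_v\ge0$, with some $x_v>0$. They are *physical* if they come from momentum vectors on the edges and legs that are conserved at every vertex. In that case $y_f$ is the length of the momentum on $f$, and $x_v$ is the sum of the lengths on the legs at $v$. Legs of momentum zero are allowed.

After rotating to Euclidean time and dropping a constant factor, the wavefunction of $G$ is

$$\Psi_G(x,y)=\int_{\mathbb R_{>0}^V}\Phi_G(t)\,dt,\qquad \Phi_G(t)=\prod_{v\in V}t_v^{-\gamma_v}e^{-x_vt_v}\prod_{f=uv\in E}P_{y_f}(t_u,t_v),\tag{2}$$

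with the propagator

$$P_y(s,t)=\frac{e^{-y|s-t|}-e^{-y(s+t)}}{2y}.$$

**Lemma 2.1.** *For $s,t,y>0$ the following hold.*

(a) $\displaystyle P_y(s,t)=\frac{e^{-y|s-t|}}{2y}\big(1-e^{-2y\min(s,t)}\big)=e^{-y(s+t)}\int_0^{\min(s,t)}e^{2y\tau}\,d\tau$.

(b) $e^{-y(s+t)}\min(s,t)\le P_y(s,t)\le e^{-y|s-t|}\min\big(s,t,\tfrac1{2y}\big)$.

(c) $|\partial_s\log P_y(s,t)|\le y+1/s$ *for $s\ne t$.*

*Proof.* Part (a) is a direct computation, and (b) follows from its two expressions. For $s<t$ we have $P_y(s,t)=e^{-yt}\sinh(ys)/y$, so the derivative in (c) is $y\coth(ys)\le y+1/s$. For $s>t$ it is $-y$. ∎

Suppose that all $y_f$ and some $x_v$ are at least $1$. Since $G$ is connected,

$$\sum_vx_vt_v+\sum_{f=uv}y_f|t_u-t_v|\ \ge\ \max_vt_v.\tag{3}$$

Together with $\min(s,t)\le\sqrt{st}$, this gives

$$\Phi_G(t)\le\prod_vt_v^{\alpha_v-1}e^{-t_v/n},\qquad \alpha_v=1+\tfrac12\deg v-\gamma_v\ \ge\ \tfrac32-\gamma_v>0.\tag{4}$$

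Dividing all energies by $c$ corresponds to multiplying all times by $c$, so

$$\Psi_G(x/c,y/c)=c^{D}\,\Psi_G(x,y),\qquad D=n+m-\sum_v\gamma_v>0.\tag{5}$$

Hence (2) always converges, and rational energies may be rescaled to integers. The bound $3/2$ is sharp: (2) diverges for a single edge whose two exponents are at least $3/2$.

### 2.2. The dual cone of a cosmological polytope

Define

$$K_G=\{(t,\tau)\in\mathbb R^V\times\mathbb R^E:\ 0\le\tau_f\le t_v\text{ whenever }v\in f\},$$

$$\ell(t,\tau)=\sum_vx_vt_v+\sum_{f=uv}y_f(t_u+t_v-2\tau_f).$$

By Lemma 2.1(a),

$$\Psi_G=\int_{K_G}e^{-\ell(t,\tau)}\prod_vt_v^{-\gamma_v}\,dt\,d\tau.\tag{6}$$

In the coordinates $t_v$ and $t_u+t_v-2\tau_f$, the cone $K_G$ is dual to the cone over $\mathcal C_G$; see [11, 12]. The canonical function is the Laplace transform of the dual cone. Thus $\Psi_G=2^{-m}\Omega_G$ when all $\gamma_v=0$. When all $\gamma_v>0$, we recover the usual twisted integral

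$$\Psi_G(x,y)=2^{-m}\int_{\mathbb R_{>0}^V}\Omega_G(x+\omega,y)\prod_v\frac{\omega_v^{\gamma_v-1}}{\Gamma(\gamma_v)}\,d\omega.$$

**Remark 2.2.** Exact evaluation of $\Omega_G$ is #P-hard. At $y_f=-\frac12$ and $x_v=1+\frac12\deg v$, the form $\ell$ is the sum of all coordinates. There $(n+m)!\,2^{-m}\Omega_G$ counts the linear extensions of the incidence poset of $G$, which is #P-complete by Dittmer and Pak [7]. This is why we study approximation.

### 2.3. Approximation schemes

A *randomized approximation scheme* for a positive function takes an instance and $\varepsilon\in(0,1)$. With probability at least $3/4$, it returns the value up to a factor $e^{\pm\varepsilon}$. It is an *FPRAS* if it runs in time polynomial in the size of the instance and $1/\varepsilon$.

A function $f$ is *AP-reducible* to $g$ if $f$ has such a polynomial-time scheme using calls to an approximation scheme for $g$, made with inverse-polynomial accuracy [10]. Two functions that reduce to each other are *AP-equivalent*.

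We use three known results.

**Theorem 2.3.**

(a) [9] *There is an FPRAS for the volume of a convex body given by a membership oracle, a ball inside it and a ball containing it, with the balls encoded in binary.*

(b) [10] *Counting the order ideals of a finite poset is AP-equivalent to #BIS.*

(c) [6] *#BIS is AP-equivalent to its restriction to graphs of maximum degree $6$.*

## 3. General results on the complexity of wavefunctions

For a fixed theory $\mathcal T$, let $\mathrm{WF}(\mathcal T)$ be the problem of approximating $\Psi_G(x,y)$, given a diagram and integer energies written in unary. Our main result is the following.

**Theorem 3.1.** *Let $\mathcal T$ be a theory.*

1. *If $\gamma_k\le0$ for all $k\in\mathcal T$, then $\mathrm{WF}(\mathcal T)$ has an FPRAS. This remains true for energies written in binary.*
2. *Suppose that $\gamma_k>0$ for some $k\in\mathcal T$. If $\mathcal T=\{3\}$, suppose also that $\gamma_3<1$. Then $\mathrm{WF}(\mathcal T)$ is AP-equivalent to #BIS, and so is its restriction to physical energies.*

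For $d=3$, formula (1) gives $\gamma_3=\gamma$ and $\gamma_4=0$. If dots denote derivatives in proper time, then $a\ddot a=\partial_\eta^2\log a=\gamma/\eta^2$. We obtain:

**Corollary 3.2.** *Consider the conformally coupled $\phi^3+\phi^4$ theory in four dimensions, with scale factor $(-\eta)^{-\gamma}$ for a rational $\gamma<3/2$. If $\ddot a\le0$, its wavefunction has an FPRAS. If $\ddot a>0$, it has an FPRAS if and only if #BIS does.*

In this section we prove the upper bounds in Theorem 3.1. They hold for graphs of arbitrary degree, as long as the exponents $\gamma_v$ come from a fixed finite set of rationals below $3/2$.

### 3.1. Wavefunctions as volumes

*Proof of Theorem 3.1(1).* The integral of $\prod_vt_v^{-\gamma_v}$ over $K_G\cap\{\ell\le z\}$ is proportional to $z^D$. Hence (6) becomes

$$\Psi_G=\Gamma(D+1)\int_{K_G\cap\{\ell\le1\}}\prod_vt_v^{-\gamma_v}\,dt\,d\tau.$$

Put $j_v=\lceil-\gamma_v\rceil$. Let $\mathcal B$ be the set of $(t,\tau,z)$ such that $(t,\tau)\in K_G$, $\ell(t,\tau)\le1$, and

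$$0\le z_{v,i}\le t_v^{-\gamma_v/j_v}\qquad(v\in V,\ 1\le i\le j_v).$$

These exponents lie in $(0,1]$, so $\mathcal B$ is convex. By construction,

$$\Psi_G=\Gamma(D+1)\operatorname{vol}(\mathcal B).\tag{7}$$

Membership of a rational point in $\mathcal B$ can be tested in polynomial time, since the exponents are fixed rationals.

On $K_G$ we have $t_u+t_v-2\tau_f\ge|t_u-t_v|$. By (3), the body $\mathcal B$ therefore lies in the unit cube. Put $W=\sum_vx_v+2\sum_fy_f$. Then $\mathcal B$ contains the ball of radius $1/(10W)$ around the point with all $t_v=1/(2W)$ and all other coordinates equal to $1/(4W)$. Theorem 2.3(a) now applies to (7). ∎

### 3.2. Wavefunctions as sums over order ideals

If some $\gamma_v$ is positive, the integrand in (6) is no longer log-concave. It is still a product of one-variable functions on a cone defined by order relations, and this survives discretization. Call a map $i\colon V\cup E\to[M]$ *admissible* if $i(f)\le i(v)$ whenever $v\in f$.

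**Lemma 3.3.** *Given $G$, integer energies in unary and $\varepsilon$, one can compute an integer $M$ and positive rationals $w_a(j)$, for $a\in V\cup E$ and $j\in[M]$, such that*

$$\sum_{i\ \mathrm{admissible}}\ \prod_{a\in V\cup E}w_a(i(a))\tag{8}$$

*is within a factor $e^{\pm\varepsilon}$ of $\Psi_G$. The time required is polynomial in the input size and $1/\varepsilon$.*

*Proof.* Write $\mathrm{poly}$ for quantities polynomial in the input size and $1/\varepsilon$.

Restricting (2) to $[1,2]^V$ and using Lemma 2.1(b) gives $\Psi_G\ge e^{-\mathrm{poly}}$. Each factor in (4) has integral at most $e^{\mathrm{poly}}$. Its integral over $(0,e^{-T})$ is at most $e^{-\alpha_vT}/\alpha_v$, and its integral over $(T,\infty)$ is at most $e^{\mathrm{poly}-T/(2n)}$. So for some integer $T=\mathrm{poly}$, the complement of $[e^{-T},T]^V$ carries at most a fraction $\varepsilon/10$ of $\Psi_G$.

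For $\delta\in(0,1)$, put $s_j=4^{-T}(1+\delta)^{j-1}$, and let $M=O(T/\delta)$ be minimal with $s_{M+1}\ge T$. By Lemma 2.1(c), the derivatives $\partial\log\Phi_G/\partial\log t_v$ are polynomially bounded on $(0,2T]^V$. For a suitable $\delta=1/\mathrm{poly}$, the Riemann sum

$$\sum_{i\colon V\to[M]}\Phi_G\big((s_{i(v)})_v\big)\prod_v\delta s_{i(v)}$$

is therefore within a factor $e^{\pm\varepsilon/2}$ of $\Psi_G$.

Set $s_0=0$. By Lemma 2.1(a),

$$P_y(s_i,s_{i'})=e^{-ys_i}e^{-ys_{i'}}\sum_{j=1}^{\min(i,i')}\int_{s_{j-1}}^{s_j}e^{2y\tau}\,d\tau.$$

Substituting this for every edge puts the Riemann sum in the form (8). The weights are explicit numbers between $e^{-\mathrm{poly}}$ and $e^{\mathrm{poly}}$. Round each of them to a rational within a factor $e^{\pm\varepsilon/(2n+2m)}$. ∎

**Corollary 3.4.** *For graphs of bounded treewidth with unary energies, $\Psi_G$ has a deterministic fully polynomial approximation scheme. In particular, this holds at every fixed loop order.*

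*Proof.* In (8), sum over each $i(f)$ first. This leaves one factor per vertex and one per edge, depending only on the values $i(v)$ involved. Dynamic programming on a tree decomposition evaluates the resulting sum. ∎

**Proposition 3.5.** *For every theory $\mathcal T$, the problem $\mathrm{WF}(\mathcal T)$ is AP-reducible to #BIS.*

*Proof.* Order $V\cup E$ by setting $v<f$ for $v\in f$. Let $Q$ be the product of this poset with the chain $\{2,\dots,M\}$. Admissible maps correspond to the ideals $I=\{(a,j):2\le j\le i(a)\}$ of $Q$. For $q=(a,j)$, write $w_a(j)/w_a(j-1)=A_q/B_q$ with positive integers $A_q,B_q$. Up to a known factor, (8) equals

$$\sum_I\ \prod_{q\in I}A_q\prod_{q\notin I}B_q.\tag{9}$$

For every $A\ge1$ there is a poset with $O(\log A)$ elements and exactly $A$ ideals. Indeed, the empty poset has one ideal, adding an isolated element doubles the count, and adding a new maximum increases it by one.

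Attach a poset with $A_q$ ideals above each $q$, and one with $B_q$ ideals below it. If $q\in I$, the lower attachment is forced into the ideal and the upper one offers $A_q$ choices. If $q\notin I$, the upper one is excluded and the lower one offers $B_q$ choices. So (9) counts the ideals of a poset of polynomial size. Apply Theorem 2.3(b). ∎

## 4. Diagrams with two phases

We now prove the hardness statement of Theorem 3.1(2). Its hypotheses provide valences $k,k'\in\mathcal T$, possibly equal, with

$$\gamma_k>0\qquad\text{and}\qquad\gamma_{k'}<k'-2.\tag{10}$$

Indeed, the second inequality is automatic for $k'\ge4$.

We first find a two-variable integral with two phases of almost equal weight. We then realize it by a diagram of $\mathcal T$, and finally couple copies of this diagram along a bipartite graph.

Throughout, $r$ is a sufficiently large integer and $y=r^{10}$. The positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $\mathcal T$.

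### 4.1. An integral in two variables

Fix rationals $\kappa\in[1,\frac52]$ and $\beta\in[7,\frac{17}2]$, which will be determined in Section 4.2. For $\Lambda>0$ put

$$F(s,t)=s^{-\kappa-3}(1-e^{-2\Lambda s})^4e^{-2s}\cdot P_y(s,t)^2\cdot t^\beta e^{-2t}.$$

Since $P_y(s,t)\le s$, we have

$$F(s,t)\le16\Lambda^4s^{3-\kappa}t^\beta e^{-2s-2t}.\tag{11}$$

The first factor of $F$ favors $s\approx1/\Lambda$, and the last favors $t\approx1$. The middle factor allows $t\gg1/y$ only if $s\approx t$. This competition produces two phases, supported on

$$U_-=\Big[\frac1{r\Lambda},\frac r\Lambda\Big]\times(0,r]\qquad\text{and}\qquad U_+=\Big[\frac1r,r\Big]\times(0,r].$$

Define the constants

$$c_-=\frac{\Gamma(\beta+1)}{2^{\beta+1}}\int_0^\infty z^{-\kappa-1}(1-e^{-2z})^4\,dz,\qquad c_+=\frac14\int_0^\infty s^{\beta-\kappa-3}e^{-4s}\,ds.$$

**Lemma 4.1.** *In time polynomial in $r$, one can compute an integer $\Lambda$ with $cr^{20}\le\Lambda\le Cr^{65}$ such that*

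$$\int_{U_\pm}F=\big(1+O(1/r)\big)\,c_+y^{-3},\qquad\int_{\mathbb R_{>0}^2\setminus(U_-\cup U_+)}F=O(y^{-3}/r).$$

*Proof.* Restricting the integrals defining $c_\pm$ to $[1/r,r]$ changes them by $O(1/r)$. So Riemann sums give $c_\pm$ to this accuracy in polynomial time. We can then compute an integer $\Lambda$ with

$$c_-\Lambda^\kappa y^{-\beta-1}=\big(1+O(1/r)\big)\,c_+y^{-3}.\tag{12}$$

The bounds on $\Lambda$ follow from $2\le(\beta-2)/\kappa\le13/2$.

By (11), the region $t>r$ contributes $O(r^Ce^{-r})$. We may therefore ignore the restrictions on $t$ and work with

$$g(s)=\int_0^\infty P_y(s,t)^2\,t^\beta e^{-2t}\,dt.$$

*The region $U_-$.* Here $ys=O(r^{-9})$. For $t\ge s$ we have $P_y(s,t)=e^{-yt}\sinh(ys)/y$, while the range $t<s$ contributes at most $s^{\beta+3}$. Hence

$$g(s)=\big(1+O(1/r)\big)\,s^2\,\Gamma(\beta+1)(2y)^{-\beta-1}.$$

Substituting $z=\Lambda s$ gives $\int_{U_-}F=(1+O(1/r))\,c_-\Lambda^\kappa y^{-\beta-1}$. By (12), this is the claimed value.

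*The region $U_+$.* For $|t-s|\le r^{-5}$ we have

$$P_y(s,t)^2\,t^\beta e^{-2t}=\big(1+O(r^{-4})\big)\frac{e^{-2y|s-t|}}{4y^2}\,s^\beta e^{-2s}.$$

The other values of $t$ contribute $O(e^{-2r^5})$, which is negligible for $1/r\le s\le r$. So $g(s)=(1+O(1/r))\,s^\beta e^{-2s}/(4y^3)$, and integrating over $s$ gives the claim.

*The remaining ranges.* Lemma 2.1(b) yields

$$g(s)\le C\min(s,1/y)^2\,(s+1/y)^\beta/y.$$

Thus $g(s)\le Cs^2y^{-\beta-1}$ for $s\le1/y$, and $g(s)\le Cs^\beta y^{-3}$ for $s\ge1/y$. Using $1-e^{-2\Lambda s}\le\min(1,2\Lambda s)$, we obtain the following bounds.

| Range of $s$ | Integral of $F$ |
|---|---|
| $(0,\ 1/(r\Lambda))$ | $O(\Lambda^\kappa y^{-\beta-1}r^{\kappa-4})$ |
| $(r/\Lambda,\ 1/y)$ | $O(\Lambda^\kappa y^{-\beta-1}r^{-\kappa})$ |
| $(1/y,\ 1/r)$ | $O(y^{-3}r^{\kappa+2-\beta})$ |
| $(r,\ \infty)$ | $O(y^{-3}e^{-r})$ |

By (12), each of these is $O(y^{-3}/r)$. ∎

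### 4.2. Switches

The exponents in $F$ need not be available at single vertices of $\mathcal T$. However, a cycle whose edges have very large energy behaves like one vertex, and the exponents along it add up.

A *switch* consists of two disjoint cycles $R_1$ and $R_2$, called *rings*, with the following attachments:

- four chords of $R_1$, each of energy $\Lambda$;
- two edges joining $R_1$ to $R_2$, each of energy $y$;
- two legs of energy $1$ on each ring;
- twelve *active ports* and twelve *passive ports* on $R_1$.

Ports are half-edges reserved for later use. Initially, each ring vertex has valence $k$ and carries exactly one of the half-edges listed. All half-edges not specified are legs of momentum zero.

Define the *exponent* of a ring by

$$\theta(R)=\#\{\text{active ports on }R\}-\sum_{v\in R}\gamma_v.$$

We can adjust it in both directions. Inserting two vertices of valence $k'$, each with $k'-2$ new active ports, raises $\theta$ by a fixed positive amount, by (10). Inserting a vertex of valence $k$ without ports lowers $\theta$ by $\gamma_k\in(0,\frac32)$. By first raising and then lowering, we arrange that

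$$\kappa:=-3-\theta(R_1)\in\big[1,\tfrac52\big],\qquad\beta:=\theta(R_2)\in\big[7,\tfrac{17}2\big].$$

This fixes a graph depending only on $\mathcal T$. On each ring, we group the active ports into pairs, and likewise the passive ports.

Take $\Lambda$ from Lemma 4.1 and put $Y=r^{900}$. The ring edges may have any energies in $[Y-5\Lambda,\,Y+5\Lambda]$. This freedom will be used to conserve momentum.

The *weight* $w$ of a switch is its integrand (2), multiplied by one factor for each active port, namely the time of the vertex carrying that port. Normalizing $w$ gives a probability distribution on the times. We call the switch

- *low* if all times on $R_1$ lie in $[1/(2r\Lambda),\,2r/\Lambda]$ and all times on $R_2$ are at most $2r$;
- *high* if all times on $R_1$ lie in $[1/(2r),\,2r]$ and all times on $R_2$ are at most $2r$.

**Lemma 4.2.** *A switch is low with probability $\frac12+O(1/r)$ and high with probability $\frac12+O(1/r)$.*

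*Proof.* Let $q$ be the number of vertices. On each ring choose a *base* vertex carrying a leg of energy $1$, and let $s$ and $t$ be the base times on $R_1$ and $R_2$. Let $\Delta$ be the largest distance between the time of a vertex and the base time of its ring. We split the integral of $w$ according to the region

$$\mathcal R=\{s,t\ge Y^{-1/3},\ \Delta\le Y^{-2/3}\}.$$

*Inside $\mathcal R$.* In every factor of $w$ other than the ring propagators, replace each time by its base time. By Lemma 2.1(c), this causes a relative error

$$O\big((\Lambda+Y^{1/3})Y^{-2/3}\big)=O(Y^{-1/3}).$$

After the replacement, the product of these factors is $(2\Lambda)^{-4}F(s,t)$.

By Lemma 2.1(a), the propagator of a ring edge with end times $\xi,\xi'$ equals $(1+O(Y^{-1/3}))\,e^{-Y|\xi-\xi'|}/(2Y)$. Integrate the product of these main terms over the $q-2$ offsets from the base times. The result is independent of $(s,t)$ and has order $Y^{2-2q}$. Let $N$ be this number times $(2\Lambda)^{-4}$. Then, for every measurable $U$,

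$$\int_{\mathcal R\cap\{(s,t)\in U\}}w=\big(1+O(Y^{-1/3})\big)\,N\int_{U\cap\{s,t\ge Y^{-1/3}\}}F.\tag{13}$$

By (11), dropping the condition $s,t\ge Y^{-1/3}$ changes the last integral by $O(\Lambda^4Y^{-1/3})$.

*Outside $\mathcal R$.* Orient both rings. By Lemma 2.1(b), a ring edge from time $\xi$ to time $\xi'$ has propagator at most

$$Y^{-1}e^{-Y|\xi-\xi'|/2}\min(1,Y\xi).$$

We combine the last factor with the weight of the tail vertex $v$. Since $\gamma_v<3/2$,

$$\xi^{-\gamma_v}\min(1,Y\xi)\le C\,(\xi+1/Y)^{-\gamma_v}\big(1+(Y\xi)^{-1/2}\big).$$

An active port at time $\xi$ contributes at most $\xi+1/Y$. So does each of the four chords and two joining edges, where $\xi$ is the time of an endpoint on $R_1$.

For $\xi$ on $R_1$, the ratio $(\xi+1/Y)/(s+1/Y)$ lies between $(1+Y\Delta)^{-1}$ and $1+Y\Delta$. The same holds on $R_2$ with $t$ in place of $s$. Therefore

$$w\le CY^{-q}\,(s+1/Y)^{3-\kappa}(t+1/Y)^\beta e^{-s-t}\,(1+Y\Delta)^Ce^{-Y\Delta/2}\prod_\xi\big(1+(Y\xi)^{-1/2}\big),$$

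where the product runs over all $q$ times.

Bound $(1+Y\Delta)^Ce^{-Y\Delta/2}$ by $Ce^{-Y\Delta/4}$ times one factor $e^{-cY|\xi-\xi_0|}$ for each non-base time $\xi$, where $\xi_0$ is its base time. Uniformly in $\xi_0$,

$$\int_0^\infty e^{-cY|\xi-\xi_0|}\big(1+(Y\xi)^{-1/2}\big)\,d\xi=O(1/Y).$$

Both $3-\kappa$ and $\beta$ are positive. Hence the region $\min(s,t)<Y^{-1/3}$ contributes $O(Y^{2-2q}Y^{-1/3})$, and the region $\Delta>Y^{-2/3}$ contributes $O(Y^{2-2q}e^{-Y^{1/3}/4})$. In total, the integral of $w$ outside $\mathcal R$ is $N\cdot O(\Lambda^4Y^{-1/3})$.

*Conclusion.* We have $\Lambda^4Y^{-1/3}=O(r^{-40})=O(y^{-3}/r)$. By (13) and Lemma 4.1, each of the events $\mathcal R\cap\{(s,t)\in U_\mp\}$ has probability $\frac12+O(1/r)$. They imply that the switch is low and high, respectively. Being low and being high are mutually exclusive, so the lemma follows. ∎

Active ports that are not needed for the reduction must still be connected to something. A *terminal* is a $4$-cycle of vertices of valence $k$, with edge energies in $[1,5]$. Two of its vertices carry a leg of energy $1$, and the other two carry a passive port. Its weight is its integrand (2).

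The integral of this weight is bounded below by a positive constant. By (4), the weight is at most $\prod_\xi\xi^{1-\gamma_k}e^{-\xi/4}$. Since $2-\gamma_k>\frac12$, all times of a terminal lie in $[r^{-2},r]$ with probability $1-O(1/r)$. When this happens we call the terminal *good*.

### 4.3. Independent sets

**Proposition 4.3.** *If $\mathcal T$ has valences satisfying (10), then #BIS is AP-reducible to the restriction of $\mathrm{WF}(\mathcal T)$ to physical energies.*

*Proof.* Let $H$ be a bipartite graph with parts $A$ and $B$, with $\nu$ vertices and $i(H)$ independent sets. By Theorem 2.3(c) we may assume that its maximum degree is at most $6$. Since $i(H)$ is multiplicative over components, we may also assume that $H$ is connected.

*The diagram.* We assemble a diagram $G$ from switches and terminals, called its *pieces*, as follows.

1. Take a switch for every $a\in A$.
2. Take a switch for every $b\in B$, with all its energies divided by $r^5$.
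3. For every edge $ab$ of $H$, join a pair of active ports on $R_1$ of switch $a$ to a pair of passive ports of switch $b$.
4. Join every remaining pair of active ports to its own terminal, with all energies of the terminal divided by $r^9$.
5. Turn unused passive ports into legs of momentum zero.

The edges created in steps 3 and 4 are called *links*, and each has energy $\lambda=r^{-11}$. The diagram is connected and has $O(\nu)$ vertices and edges.

*The momenta.* We take all momenta parallel to a fixed vector. Each chord, joining edge, link and leg carries momentum equal in length to its energy. The two members of each pair of joining edges, links or nonzero legs are given opposite directions. Then the net momentum entering every ring and every terminal is zero.

In the units of a switch before rescaling, give one edge of each ring momentum $Y$. Conservation determines the other ring momenta consistently, and they differ from $Y$ by at most $4\Lambda+y+2\le5\Lambda$. For a terminal, starting with momentum $3$ gives values in $[1,5]$. So the energies are physical and lie in the permitted ranges.

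All energies are integer multiples of $r^{-11}$. By (5) we can rescale them to integers bounded by a polynomial in $r$.

*The wavefunction as an expectation.* For a link with time $\xi$ at its active end and time $\xi'$ at its passive end, put $\rho=P_\lambda(\xi,\xi')/\xi$. The factor $\xi$ is exactly the one included in the weight of the switch. Hence

$$\Psi_G=Z\cdot\mathbb E\Big[\prod_{\text{links}}\rho\Big],\tag{14}$$

where $Z$ is the product of the integrated weights of the pieces. In the expectation, the pieces are independent and distributed according to their weights. Lemma 2.1(b) gives

$$0\le\rho\le\min(1,\xi'/\xi),\qquad\text{and}\qquad\rho\ge e^{-\lambda(\xi+\xi')}\ \text{ if }\xi\le\xi'.\tag{15}$$

We keep the terms low, high and good for the rescaled pieces. The times on $R_1$ then lie in the following intervals.

| | low | high |
|---|---|---|
| $a\in A$ | $[1/(2r\Lambda),\ 2r/\Lambda]$ | $[1/(2r),\ 2r]$ |
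| $b\in B$ | $[r^4/(2\Lambda),\ 2r^6/\Lambda]$ | $[r^4/2,\ 2r^6]$ |

As $\Lambda\ge cr^{20}$, these intervals are disjoint and occur in the order

$$a\text{ low}\ <\ b\text{ low}\ <\ a\text{ high}\ <\ b\text{ high}.$$

All times in a low or high switch are at most $2r^6$, while those of a good terminal lie in $[r^7,r^{10}]$.

Call switch $a\in A$ *occupied* if it is high, and switch $b\in B$ *occupied* if it is low. A switch is *vacant* if it is in the other phase, and *defective* if it is in neither. By Lemma 4.2 and (15), there is $\delta=O(1/r)$ with the following properties.

- Each switch is occupied with probability between $(1-\delta)/2$ and $(1+\delta)/2$. The same bounds hold for being vacant, and it is defective with probability at most $\delta$.
- Each terminal is good with probability at least $1-\delta$.
- A link between two occupied switches has $\rho\le4r^7/\Lambda\le\delta$.
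- Every other link whose ends lie in nondefective switches or good terminals has $\rho\ge1-\delta$.

*The lower bound.* Keep only the outcomes in which all terminals are good, no switch is defective, and the occupied switches form an independent set of $H$. This gives

$$\mathbb E\Big[\prod\rho\Big]\ge2^{-\nu}\,i(H)\,(1-\delta)^{O(\nu)}.$$

*The upper bound.* Fix the states of all switches. Let $X$ consist of the defective switches, together with the occupied $a\in A$ that have an occupied neighbor. Each element of the second kind has its own link with $\rho\le\delta$. So these states contribute at most

$$\Big(\frac{1+\delta}2\Big)^\nu(2\delta)^{|X|}$$

to the expectation. The occupied switches outside $X$ form an independent set $I$, and at most $2^{|X|}$ assignments of states give the same pair $(I,X)$. Summing over $I$ and $X$,

$$\mathbb E\Big[\prod\rho\Big]\le2^{-\nu}\,i(H)\,(1+\delta)^\nu(1+4\delta)^\nu.$$

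*The reduction.* Together with (14), the two bounds give

$$i(H)=e^{O(\nu/r)}\,\frac{2^\nu\,\Psi_G}{Z}.\tag{16}$$

Each factor of $Z$ is an integral of the form (2) on a graph of bounded size, with $\gamma_v$ lowered by the number of active ports at $v$. By (5) and Corollary 3.4, it can be computed to relative error $1/r$ in time polynomial in $r$.

Choose $r=\lceil C\nu/\varepsilon\rceil$ with $C$ large. Then an approximation of $\Psi_G$ within $e^{\pm\varepsilon/2}$ gives an approximation of $i(H)$ within $e^{\pm\varepsilon}$. ∎

*Proof of Theorem 3.1(2).* Combine Propositions 3.5 and 4.3. ∎

### 4.4. Other geometries and other theories

Formula (7) expresses the wavefunction as the volume of a convex body when no coupling blows up. Theorem 3.1 restricts any extension of this to de Sitter space.

**Corollary 4.4.** *Let $\mathcal T$ be as in Theorem 3.1(2). Suppose that from a diagram with physical energies one can construct, in polynomial time, a convex body and a rational factor whose product with the volume is $\Psi_G$. Suppose also that the body comes with inner and outer balls and a polynomial-time membership test. Then #BIS has an FPRAS.*

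*Proof.* Apply Theorem 2.3(a) and Proposition 4.3. ∎

The only theories not covered by Theorem 3.1 are $\mathcal T=\{3\}$ with $1\le\gamma_3<3/2$. There a ring vertex carries at most one active port, and so contributes at most $1-\gamma_3\le0$ to the exponent of its ring. Our construction therefore cannot produce the factor $t^\beta$ that creates the high phase. We expect this obstruction to be genuine.

**Conjecture 4.5.** *If $\mathcal T=\{3\}$ and $1\le\gamma_3<3/2$, then $\mathrm{WF}(\mathcal T)$ has an FPRAS.*

For $a=(-\eta)^{-\gamma}$, the derivative of the Hubble rate has the sign of $\gamma(1-\gamma)$. So the null energy condition fails exactly when $0<\gamma<1$. By Theorem 3.1, the four-dimensional $\phi^3$ theory is #BIS-hard throughout that range and tractable for $\gamma\le0$. Conjecture 4.5 would make the null energy condition its exact threshold.
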